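\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\def\R{\mathbb{R}}
\def\e{{\varepsilon}}
\def\D{{\nabla}}
\def\cA{{\cal A}}
\def\cL{{\cal L}}
\def\cN{{\cal N}}
\def\cS{{\cal S}}
\def\loc{{\rm loc}}
\def\proof{\noindent{\bf Proof \hspace{2mm}}}
\def\qed{\hfill{\em q.e.d.}\par\medskip}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\newtheorem{df}{Definition}[section]
\newtheorem{prop}[df]{Proposition}
\newtheorem{lemma}[df]{Lemma}
\newtheorem{teo}[df]{Theorem}
\newtheorem{rem}[df]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Positive bound states for critical elliptic problems in
exterior domains: a short proof by pointwise maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\sc Abstract} -
Lancelotti and Molle proved that
$-\Delta u+a(x)u=u^{p-1}+\e u^{2^*-1}$, $2<p<2^*$, has a positive
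solution in $\R^N$ or in any exterior domain, provided $\e>0$ is small
and $a$ tends to a positive limit from above, fast enough. We give a
short proof under the same hypotheses. Two distant ground states are
joined by taking their maximum instead of their sum, which reduces the
interaction estimate to the volume of the intersection of two balls.
The minimax is set on the whole space and linked with a bounded set,
so that the critical term enters only as an error of order $\e$.}

\section{Introduction and main result}

We study the problem
$$
(P_\e)\qquad
\left\{
\begin{array}{ll}
-\Delta u+a(x)\,u=u^{p-1}+\e u^{2^*-1} & \mbox{in }\Omega,\\[1mm]
u>0 & \mbox{in }\Omega,\\[1mm]
u\in H^1_0(\Omega),
\end{array}
\right.
$$
with $N\ge3$, $2<p<2^*=\frac{2N}{N-2}$ and $\e>0$. The set $\Omega$ is
$\R^N$ or an exterior domain, that is, a smooth connected open set
with bounded complement. The potential satisfies
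\beq\label{Ha}
a\in L^{N/2}_{\loc}(\R^N),\qquad \lim_{|x|\to\infty}a(x)=a_\infty>0 .
\eeq
Solutions are weak solutions, and inequalities between functions are
meant almost everywhere.

The functional associated with $(P_\e)$ is
$$
E_\e(u)=\frac12\int_\Omega(|\D u|^2+a\,u^2)\,dx
-\frac1p\int_\Omega(u^+)^p\,dx-\frac{\e}{2^*}\int_\Omega(u^+)^{2^*}dx .
$$
A solution is called a {\em ground state} if it minimizes $E_\e$ on
$\cN_\e=\{u\ne0:\ E_\e'(u)[u]=0\}$, and a {\em bound state} if its
energy is higher. Compactness can be lost by translation and by
concentration. Translations lead to the limit problem
$$
(P_\infty)\qquad -\Delta u+a_\infty u=u^{p-1},\qquad
0\le u\in H^1(\R^N).
$$
Up to translations it has a single nonzero solution $w$, whose energy
we call $m$.

For $\e=0$ and radial data, compactness is recovered by working with
radial functions \cite{BeL,S}. Without symmetry, Benci and Cerami
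\cite{BC} identified $(m,2m)$ as a range of compactness and found a
bound state outside a small obstacle. Bahri and Li \cite{BLi} and
Bahri and Lions \cite{BL} removed smallness conditions by using the
interaction of two distant copies of $w$. For small $\e>0$, Alves and
de Freitas \cite{AF} treated constant potentials and small obstacles.
The general result, which we reprove here, is due to Lancelotti and
Molle \cite[Theorem 1.3]{LM}.

\begin{teo}\label{T}
Let $a$ satisfy (\ref{Ha}) and
\beq\label{Has}
a\ge a_\infty,\qquad
\int_{\R^N}(a(x)-a_\infty)\,|x|^{N-1}e^{2\sqrt{a_\infty}|x|}\,dx<\infty .
\eeq
Then there is $\widehat\e>0$ such that $(P_\e)$ has a solution $u_\e$
for every $\e\in(0,\widehat\e)$. If $\Omega\ne\R^N$ or
$a\not\equiv a_\infty$, this solution is a bound state; more precisely,
\beq\label{levels}
\inf_{\cN_\e}E_\e\le m<E_\e(u_\e)<2m .
\eeq
\end{teo}

Our proof differs from that of \cite{LM} in two main ways.

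The first concerns the central estimate, which keeps a family of
two-bump functions below the level $2m$. In \cite{BLi,BL,LM} the bumps
are added. In \cite{LM} one then needs the asymptotics of convolution
integrals, an inequality for $(s+t)^p$ and an expansion of the Sobolev
quotient. We take the maximum of the bumps and use the exact identity
\beq\label{lattice}
E_0(u\vee v)=E_0(u)+E_0(v)-E_0(u\wedge v),
\eeq
where $u\vee v=\max\{u,v\}$ and $u\wedge v=\min\{u,v\}$. The minimum
of two distant bumps is uniformly small, so its energy is positive and
controls its $L^2$ norm. This gain beats the cost of the obstacle and
of the potential because it is collected on a set of large volume.

The second concerns the critical term. We apply the minimax principle
to $E_\e$ without constraints, and get the lower bound on a subset of
one fixed sphere of $H^1_0(\Omega)$, where $E_\e=E_0+O(\e)$. No
projection on a Nehari manifold enters the minimax, and no separate
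argument is needed to rule out changes of sign. In the bound state
case we never use the limit problem with the critical term, nor its
least energy level. The compactness we need is proved in a few lines,
without a global compactness theorem.

\begin{rem}{\em
The range $(m,2m)$, the position of the two bumps and the use of a
barycenter go back to \cite{BC,BLi,BL} and are common to \cite{LM}.
The diagonal argument as $\e\to0$ is adapted from
\cite[Proposition 4.3]{LM}. Identity (\ref{lattice}) is classical. As
far as we recall, it is also used to add and remove bumps in the work
of Cerami, Passaseo and Solimini \cite{CPS} on slowly decaying
potentials. We have not seen it used for the bound below $2m$.
}\end{rem}

Section 2 lists the classical results we rely on and settles the case
$\Omega=\R^N$, $a\equiv a_\infty$. All the other cases are treated in
Section 3.

\section{Notations and preliminary results}

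From now on (\ref{Ha}) and (\ref{Has}) are in force. The substitution
$u(x)=a_\infty^{1/(p-2)}\tilde u(\sqrt{a_\infty}\,x)$ multiplies $\e$
and the energies by positive constants, so we take $a_\infty=1$. Our
notation is the following.

\begin{itemize}
\item $|\cdot|_q$ and $\|\cdot\|$ are the usual norms of $L^q(\R^N)$
and $H^1(\R^N)$. Integrals are over $\R^N$ unless otherwise stated,
and $B_r=B_r(0)$.
\item $H=H^1_0(\Omega)\subset H^1(\R^N)$ carries the norm
$\|u\|_a^2=\int(|\D u|^2+au^2)$, with scalar product
$(\cdot,\cdot)_a$. It is equivalent to $\|\cdot\|$ by (\ref{Ha}), and
$\|u\|\le\|u\|_a$.
\item $E=E_0$, $\ \kappa=\frac12-\frac1p$, $\ M=\|w\|^2=|w|_p^p$.
Thus $m=\kappa M$.
\item A $(PS)_c$-sequence for a functional $I$ is a sequence with
$I(u_n)\to c$ and $I'(u_n)\to0$.
\item $C,C_1,\dots$ are positive constants depending only on
$N,p,a,\Omega$.
\end{itemize}

Besides the theorems of Sobolev, Rellich and Brouwer, we use four known
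facts.

\medskip\noindent
{\bf (F1)} {\em The limit problem} \cite{BeL,GNN,K}. The nonzero
solutions of $(P_\infty)$ are the translates of a smooth, positive,
radial function $w$, and
\beq\label{decay}
C^{-1}h(|x|)\le w(x)\le C\,h(|x|),\qquad
h(r):=(1+r)^{-\frac{N-1}2}e^{-r}.
\eeq
Moreover
\beq\label{sob}
\frac{|u|_p}{|w|_p}\le\frac{\|u\|}{\|w\|}\qquad\forall u\in H^1(\R^N),
\eeq
with equality only if $|u|$ is a multiple of a translate of $w$.

\medskip\noindent
{\bf (F2)} {\em Lions' lemma} (\cite[Lemma I.1]{L},
\cite[Lemma 1.21]{W}). If $\{u_n\}$ is bounded in $H^1(\R^N)$ and does
not tend to $0$ in $L^p(\R^N)$, then there are points $y_n$ such that
$u_n(\cdot+y_n)\rightharpoonup v\neq0$ along a subsequence. A bounded
sequence $\{y_n\}$ can be replaced by $0$, so we always arrange that
$y_n\equiv0$ or $|y_n|\to\infty$.

\medskip\noindent
{\bf (F3)} {\em The minimax principle} \cite[Theorems 2.8, 2.9]{W}.
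Let $I\in C^1(H,\R)$, let $Q\subset\R^k$ be compact and
$\psi\in C(Q,H)$. Put
$$
c=\inf\Big\{\max_QI\circ\gamma:\ \gamma\in C(Q,H),\ \gamma=\psi
\mbox{ on }\partial Q\Big\}.
$$
If $c>\max_{\partial Q}I\circ\psi$, then $I$ has a $(PS)_c$-sequence.

\medskip\noindent
{\bf (F4)} {\em The strong maximum principle} \cite[Theorem 1]{BP}.
If $0\le u\in H\setminus\{0\}$, $\Delta u\in L^1_{\loc}(\Omega)$ and
$-\Delta u+au\ge0$ in $\Omega$, then $u>0$ in $\Omega$. (This only
requires $\Omega$ connected and $0\le a\in L^1_{\loc}$.)

\medskip
We record three elementary remarks. The function
$$
g(s)=M\Big(\frac{s^2}2-\frac{s^p}p\Big),\qquad s\ge0,
$$
increases on $[0,1]$, has maximum $g(1)=m$, and is nonpositive for
$s\ge2$, because $2^{p-2}\ge1+(p-2)\log2\ge p/2$. Next, by the Sobolev
inequality, $\|u\|_a^2\le2M$ implies
\beq\label{pert}
0\le E(u)-E_\e(u)\le C\e,\qquad \|E'(u)-E_\e'(u)\|_{H'}\le C\e .
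\eeq
Finally, on the sphere $\cS=\{u\in H:\ \|u\|_a^2=M\}$ we have
$|u|_p^p\le M$ by (\ref{sob}), hence
\beq\label{sphere}
E(u)-m=\frac1p\big(M-|u^+|_p^p\big)\ge0\qquad\forall u\in\cS .
\eeq

\begin{lemma}\label{LPS}
Let $\e\ge0$ and let $\{u_n\}$ be a $(PS)_c$-sequence for $E_\e$. Then
$$
\limsup\kappa\|u_n\|_a^2\le c,\qquad \|u_n^-\|_a\to0,\qquad
\kappa|u_n|_p^p+\frac\e N|u_n|_{2^*}^{2^*}\to c .
$$
Every weak limit point $u$ of $\{u_n\}$ is a nonnegative critical
point of $E_\e$, with $\kappa|u|_p^p\le E_\e(u)\le c$. If $u\ne0$, it
solves $(P_\e)$.
\end{lemma}

\proof
The first three claims follow, in this order, from
$$
E_\e(u)-\tfrac1pE_\e'(u)[u]\ge\kappa\|u\|_a^2,\qquad
E_\e'(u)[u^-]=-\|u^-\|_a^2,
$$
\beq\label{half}
E_\e(u)-\tfrac12E_\e'(u)[u]=\kappa|u^+|_p^p+\tfrac\e N|u^+|_{2^*}^{2^*}.
\eeq
If $u_n\rightharpoonup u$, then $u\ge0$ and $u_n\to u$ in $L^q_{\loc}$
for $q<2^*$. So we can pass to the limit in $E_\e'(u_n)[\phi]$ for
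$\phi\in C_0^\infty(\Omega)$, and $E_\e'(u)=0$. The bounds on
$E_\e(u)$ come from (\ref{half}) and weak lower semicontinuity, and
positivity from (F4).
\qed

\begin{prop}\label{aut}
If $\Omega=\R^N$ and $a\equiv1$, then $(P_\e)$ has a solution for
small $\e$.
\end{prop}

\proof
Take $Q=[0,2]$ and $\psi(t)=tw$, so that $E_\e(\psi(t))\le g(t)$.
Every path from $0$ to $2w$ crosses $\cS$, where $E_\e\ge m-C\e$ by
(\ref{pert}) and (\ref{sphere}). For small $\e$, (F3) gives a
$(PS)_c$-sequence $\{u_n\}$ with $m-C\e\le c\le m$. By Lemma
\ref{LPS}, $\limsup\|u_n\|^2\le M$, and therefore
$\liminf\kappa|u_n|_p^p\ge m-C_1\e>0$ for small $\e$. By (F2), a
sequence of translates has a nonzero weak limit point. The translates
are again a $(PS)_c$-sequence, so Lemma \ref{LPS} applies.
\qed

\section{Existence of a bound state solution}

In this section $\Omega\ne\R^N$ or $a\not\equiv1$. No translate of $w$
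then belongs to $H$ and has norm $\|\cdot\|_a$ equal to $\|w\|$. By
(F1), $|v|_p/|w|_p<\|v\|_a/\|w\|$ for all $v\in H\setminus\{0\}$. A
nonzero critical point $v$ of $E$ is nonnegative and satisfies
$\|v\|_a^2=|v|_p^p$, so this strict inequality gives
\beq\label{strict}
|v|_p^p>M .
\eeq
Compactness is needed only for the subcritical functional. The next
statement is a special case of the analysis in \cite{BC}, and we prove
it directly.

\begin{prop}\label{comp}
Let $\{u_n\}$ be a $(PS)_c$-sequence for $E$, with $m\le c<2m$. Up to
a subsequence:
\begin{itemize}
\item[$a)$] if $c>m$, then $\{u_n\}$ converges in $L^p(\R^N)$;
\item[$b)$] if $c=m$, then $|u_n-w(\cdot-y_n)|_p\to0$ for some points
with $|y_n|\to\infty$.
\end{itemize}
\end{prop}

\proof
By Lemma \ref{LPS}, $\{u_n\}$ is bounded, $u_n^-\to0$ and
$|u_n|_p^p\to c/\kappa\in[M,2M)$. By (F2),
$u_n(\cdot+y_n)\rightharpoonup v\ne0$, with $y_n\equiv0$ or
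$|y_n|\to\infty$. Clearly $v\ge0$. If $y_n\equiv0$, then $E'(v)=0$ and
$|v|_p^p>M$ by (\ref{strict}). If $|y_n|\to\infty$, test $E'(u_n)$
with $\phi(\cdot-y_n)$, $\phi\in C_0^\infty(\R^N)$. For large $n$ this
function is supported in $\Omega$, and $a\to1$ uniformly on its
support. Hence $v$ solves $(P_\infty)$, so it is a translate of $w$
and $|v|_p^p=M$.

We claim that $r_n=u_n-v(\cdot-y_n)\to0$ in $L^p$. Otherwise (F2)
gives $r_n(\cdot+y_n')\rightharpoonup v'\ne0$. Since
$r_n(\cdot+y_n)\rightharpoonup0$, necessarily $|y_n-y_n'|\to\infty$.
Hence $u_n(\cdot+y_n')\rightharpoonup v'$, and $|v'|_p^p\ge M$ by the
previous paragraph. For each $R$ the balls $B_R(y_n)$ and $B_R(y_n')$
are eventually disjoint, so
$c/\kappa\ge\int_{B_R}v^p+\int_{B_R}(v')^p$. Letting $R\to\infty$ we
get $c/\kappa\ge2M$, a contradiction.

Thus $|v|_p^p=c/\kappa$. So $y_n\equiv0$ when $c>m$, and
$|y_n|\to\infty$ when $c=m$. In the latter case a fixed shift of the
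$y_n$ makes $v=w$.
\qed

\subsection{Energy estimates}

Fix $r_0$ and $\vartheta\in C^\infty(\R^N,[0,1])$ such that
$\vartheta=0$ near $\R^N\setminus\Omega$ and $\vartheta=1$ outside
$B_{r_0}$. Set $w_y=\vartheta\,w(\cdot-y)\in H$. We shall use that $h$
is decreasing and that
\beq\label{super}
h(r+s)\ge h(r)\,h(s)\qquad\forall r,s\ge0,
\eeq
which follows from $1+r+s\le(1+r)(1+s)$.

\begin{lemma}\label{one}
If $|y|\ge\rho\ge0$, then
$$
\|w_y\|_a^2\le M+Ch(\rho)^2,\qquad |w_y|_p^p\ge M-Ch(\rho)^2 .
$$
\end{lemma}

\proof
Let $W=(a-1)+|\D\vartheta|^2+(1-\vartheta^p)$, a sum of three
nonnegative terms. By (\ref{Ha}) and (\ref{Has}),
$\int W(x)\,h(|x|)^{-2}dx<\infty$. By (\ref{super}),
$h(|x-y|)\,h(|x|)\le h(\rho)$. So (\ref{decay}) shows that
$v=w(\cdot-y)$ satisfies
$$
\int Wv^2\le Ch(\rho)^2 .
$$
Testing $-\Delta v+v=v^{p-1}$ with $\vartheta^2v$, we find
$$
\|\vartheta v\|_a^2=\int\vartheta^2v^p
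+\int\big(|\D\vartheta|^2+(a-1)\vartheta^2\big)v^2\le M+\int Wv^2 .
$$
Also $M-|\vartheta v|_p^p=\int(1-\vartheta^p)v^p\le C\int Wv^2$,
because $w$ is bounded.
\qed

We now define the test functions. Let $e_1$ be a unit vector and
$Q=[0,4]\times\overline B_1\subset\R^{1+N}$. For $\rho>0$ and
$(t,\xi)\in Q$ put
$$
s_1=t(1-|\xi|),\qquad s_2=t|\xi|,\qquad
y_1=\rho e_1,\qquad y_2=\rho e_1+2\rho\,\frac\xi{|\xi|},
$$
$$
\psi_\rho(t,\xi)=(s_1w_{y_1})\vee(s_2w_{y_2}).
$$
When $\xi=0$ we read $\xi/|\xi|$ as $e_1$. Since $s_2$ vanishes there
and $\vee$ is continuous on $H\times H$, the map $\psi_\rho:Q\to H$ is
continuous. Note that $|y_1|,|y_2|\ge\rho$ and $|y_1-y_2|=2\rho$.

\begin{lemma}\label{two}
For $\rho$ large,
$$
\max_{\partial Q}E\circ\psi_\rho\le m+Ch(\rho)^2,\qquad
\max_QE\circ\psi_\rho<2m .
$$
\end{lemma}

\proof
Let $u_i=s_iw_{y_i}$ and $z=u_1\wedge u_2$. At almost every point the
pairs $(\psi_\rho,\D\psi_\rho)$, $(z,\D z)$ are the pairs
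$(u_1,\D u_1)$, $(u_2,\D u_2)$ in some order. This gives
(\ref{lattice}), namely $E(\psi_\rho)=E(u_1)+E(u_2)-E(z)$.

By Lemma \ref{one}, $E(u_i)\le g(s_i)+Ch(\rho)^2$. Every point of
$\R^N$ is at distance at least $\rho$ from $y_1$ or from $y_2$, so
$0\le z\le Ch(\rho)$. For $\rho$ large, then,
$\frac1pz^p\le\frac14z^2$ and $E(z)\ge\frac14|z|_2^2$. Hence
\beq\label{key}
E(\psi_\rho)\le g(s_1)+g(s_2)+Ch(\rho)^2-\tfrac14|z|_2^2
\qquad\mbox{on }Q .
\eeq
On $\partial Q$ one of the $s_i$ is $0$ or at least $2$, so that
$g(s_i)\le0$. This proves the first inequality.

If $\min\{s_1,s_2\}\le\frac12$, then (\ref{key}) gives
$E(\psi_\rho)\le m+g(\frac12)+Ch(\rho)^2<2m$ for $\rho$ large. If
$s_1,s_2\ge\frac12$, consider the lens
$$
D=B_{\rho+2}(y_1)\cap B_{\rho+2}(y_2).
$$
Since $\sqrt{\rho^2+\rho}+1<\rho+2$, it contains the cylinder of
height $2$ and radius $\sqrt\rho$ centered at $\frac12(y_1+y_2)$, with
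axis through $y_1$ and $y_2$. So $D\setminus B_{r_0}$ has measure at
least $C^{-1}\rho^{(N-1)/2}$ for $\rho$ large. On this set
$z\ge C^{-1}h(\rho+2)\ge C^{-1}h(2)\,h(\rho)$, by (\ref{decay}) and
(\ref{super}). Therefore (\ref{key}) yields
$$
E(\psi_\rho)\le2m+\big(C_1-C_2\,\rho^{\frac{N-1}2}\big)h(\rho)^2<2m
$$
for $\rho$ large.
\qed

For the lower bound we use a barycenter of the kind employed in
\cite{BLi}, and its zero set on the sphere $\cS$:
$$
\beta(u)=\int\frac x{|x|}\,|u|^p\,dx\in\R^N,\qquad
\cL=\{u\in\cS:\ \beta(u)=0\}.
$$
The map $\beta$ is uniformly continuous on bounded subsets of
$L^p(\R^N)$. By dominated convergence, as $|y|\to\infty$,
\beq\label{beta}
\beta(w(\cdot-y))=M\frac y{|y|}+o(1),\qquad
\beta(w_y)=M\frac y{|y|}+o(1).
\eeq

\begin{lemma}\label{gap}
$\displaystyle b:=\inf_{\cL}E>m$.
\end{lemma}

\proof
For $u\in\cS$ define $v\in H$ by
$(v,\phi)_a=\int(u^+)^{p-1}\phi$ for all $\phi\in H$. By H\"older's
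inequality and (\ref{sob}),
$|(v,\phi)_a|\le|w|_p^{p-1}|\phi|_p\le\sqrt M\,\|\phi\|_a$, so
$\|v\|_a^2\le M$. The gradient of $E$ at $u$ is $u-v$, and by
(\ref{sphere})
$$
\|u-v\|_a^2\le2M-2|u^+|_p^p=2p\,\big(E(u)-m\big).
$$
Thus, if $b\le m$, a minimizing sequence $\{u_n\}$ in $\cL$ is a
$(PS)_m$-sequence for $E$. Proposition \ref{comp} $b)$ and
(\ref{beta}) then give $|\beta(u_n)|\to M$ along a subsequence,
whereas $\beta(u_n)=0$.
\qed

\begin{lemma}\label{link}
For $\rho$ large, $\gamma(Q)\cap\cL\ne\emptyset$ for every
$\gamma\in C(Q,H)$ that coincides with $\psi_\rho$ on $\partial Q$.
\end{lemma}

\proof
We look for a zero of
$F=(F_1,F_2)=(\|\gamma\|_a^2-M,\ \beta\circ\gamma):Q\to\R\times\R^N$.
For $\rho$ large, $F$ has the following signs on $\partial Q$.
\begin{itemize}
\item If $t=0$, then $F_1=-M<0$.
\item If $t=4$, then $\psi_\rho\ge2w_{y_i}$ for some $i$. So
$|\psi_\rho|_p^p>M$ by Lemma \ref{one}, and $F_1>0$ by (\ref{sob}).
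\item If $|\xi|=1$, then $\psi_\rho=tw_{y_2}$ and
$\frac{y_2}{|y_2|}\cdot\xi=\frac{2+e_1\cdot\xi}{|e_1+2\xi|}\ge\frac13$.
So $F_2\cdot\xi\ge0$ by (\ref{beta}).
\end{itemize}
Let $\Pi$ be the nearest point projection onto $Q$; it acts on $t$ and
$\xi$ separately. By Brouwer's theorem, some $q=(t,\xi)\in Q$
satisfies $q=\Pi(q-F(q))$. If $F_1(q)>0$, this forces $t=0$. If
$F_1(q)<0$, it forces $t=4$. If $F_2(q)\ne0$, it forces $|\xi|=1$ and
$F_2(q)\cdot\xi<0$. All three contradict the signs above, so $F(q)=0$.
\qed

\subsection{Proof of Theorem \ref{T}}

Proposition \ref{aut} covers $\Omega=\R^N$, $a\equiv1$, so we stay in
the setting of this section. By Lemma \ref{gap} we can fix
$b'\in(m,b)$. Then fix $\rho$ so large that Lemma \ref{link} applies
and, by Lemma \ref{two},
$$
\max_{\partial Q}E\circ\psi_\rho<b',\qquad
\cA:=\max_QE\circ\psi_\rho<2m .
$$
Let $c_\e$ be the value in (F3) for $I=E_\e$ and $\psi=\psi_\rho$. We
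have $E_\e\le E$ everywhere and, by (\ref{pert}), $E_\e\ge b'$ on
$\cL$ for small $\e$. Lemma \ref{link} then gives
$$
\max_{\partial Q}E_\e\circ\psi_\rho<b'\le c_\e\le\cA .
$$
By (F3) and Lemma \ref{LPS}, $E_\e$ has a $(PS)_{c_\e}$-sequence
converging weakly to a critical point $u_\e\ge0$, with
$\kappa|u_\e|_p^p\le E_\e(u_\e)\le\cA<2m$.

We claim that $|u_\e|_p^p>M$ for all small $\e$. Suppose instead that
$|u_{\e_n}|_p^p\le M$ with $\e_n\to0$. We may assume
$c_{\e_n}\to c\in[b',\cA]\subset(m,2m)$. By Lemma \ref{LPS} and
Rellich's theorem, the Palais-Smale sequence of $E_{\e_n}$ has a term
$v_n$ such that $\|v_n\|_a^2\le2M$ and
$$
|E_{\e_n}(v_n)-c_{\e_n}|+\|E_{\e_n}'(v_n)\|_{H'}\le\frac1n,\qquad
\int_{B_n}|v_n|^p\le M+\frac1n .
$$
By (\ref{pert}), $\{v_n\}$ is a $(PS)_c$-sequence for $E$. By
Proposition \ref{comp} $a)$, a subsequence converges in $L^p(\R^N)$ to
some $v$, and $|v|_p^p=c/\kappa>M$ by Lemma \ref{LPS}. But
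$|v|_p^p=\lim\int_{B_n}|v_n|^p\le M$. This contradiction proves the
claim.

Hence, for small $\e$, $u_\e$ is nonzero, solves $(P_\e)$, and
satisfies $m<E_\e(u_\e)<2m$. Finally, for $|y|$ large the function
$t\mapsto E_\e(tw_y)$ attains its maximum over $t>0$, and the
corresponding point $tw_y$ lies on $\cN_\e$. So, by Lemma \ref{one},
$$
\inf_{\cN_\e}E_\e\le\max_{t>0}E(tw_y)
=\kappa\left(\frac{\|w_y\|_a}{|w_y|_p}\right)^{\frac{2p}{p-2}}
\le m+o(1)\qquad\mbox{as }|y|\to\infty .
$$
This proves (\ref{levels}), and $u_\e$ is a bound state.
\qed

\begin{rem}{\em
The integral condition in (\ref{Has}) is used only in Lemma \ref{one}.
It ensures that a bump at distance $\rho$ from the origin costs
$O(h(\rho)^2)$, however large the obstacle and the potential are. The
gain in Lemma \ref{two} is of order at least $h(\rho)^2$ times the
volume of the lens, and only the divergence of this volume matters.
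}\end{rem}

\end{document}
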